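\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Test}{\textnormal{\textsc{Test}}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof for Sequential Testing of Closeness of Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much machinery does it take to test sequentially whether two distributions on $\{1,\dots,n\}$ are equal or $\eps$-far? Fawzi, Flammarion, Garivier and Oufkir showed that a sequential tester can achieve the optimal batch sample complexity with $\eps$ replaced by the true distance, up to an iterated logarithm, and even when $\eps=0$. We give a short, self-contained proof of this theorem. When histograms are written in unary, the test statistic is the inner product of two independent copies of a random vector, so its mean is a squared norm. The inequalities of Chebyshev and Cauchy--Schwarz then bound this norm from below in all parameter regimes at once. The proof needs no Poissonization, characteristic functions, case analysis or time-uniform concentration.
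\end{abstract}

\section{Introduction}

Can we tell two unknown sources apart at a cost that depends on how different they really are? Let $\cD_1$ and $\cD_2$ be distributions on $[n]=\{1,\dots,n\}$ at total variation distance $d$. We must decide between $d=0$ and $d>\eps$, with error probability at most $\delta$. The relevant sample sizes are all values of the function
\begin{equation}\label{eq:N}
N(x,L)=\max\left\{\frac{n^{2/3}L^{1/3}}{x^{4/3}},\ \frac{n^{1/2}L^{1/2}}{x^{2}},\ \frac{L}{x^{2}}\right\},\qquad 0<x\le 1,\quad L\ge 1 .
\end{equation}
A \emph{batch} tester fixes its sample size beforehand, and the optimal size is of order $N(\eps,\log(1/\delta))$ \citep{DGKPP}. A \emph{sequential} tester may stop as soon as the data allow. The main theorem of \citet{FFGO} for general alphabets (their Theorem~6.4, with the correctness proof that precedes it) provides a sequential tester whose expected sample size is
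\begin{equation}\label{eq:source}
\mathcal{O}\Big(N\big(\eta,\ \log(4/\delta)+\log\log(16n/\eta)\big)\Big),\qquad \eta=\eps\vee d .
\end{equation}
Taking $\eps=0$ and a constant $\delta$, they deduce that any difference is detected after $\mathcal{O}(N(d,\log\log(1/d)))$ samples as $d\to0$ (their Theorem~6.6).

\paragraph{Contributions}
We prove both statements, in a slightly stronger form and with explicit constants (Theorem~\ref{thm:main} and Corollary~\ref{cor:zero}). Our tester \emph{always} stops within a constant multiple of the batch sample size, and its expected sample size is
\[
\mathcal{O}\Big(N\big(d,\ \log(4/\delta)+\log\log(16/d)\big)\Big)\qquad\text{whenever } d>0 .
\]
The only result we quote, beyond the inequalities of Chebyshev and Cauchy--Schwarz, is McDiarmid's inequality.

The difficult step in the theorem is a lower bound on the mean of the test statistic when $d>0$. \citet{FFGO} import it from \citet{DGKPP}, and our contribution is a short proof of it (Lemma~\ref{lem:gap}). For blocks of $t$ samples, the mean is the squared norm of a vector of differences of binomial tails. This vector has $\ell_1$ mass at least $td$ on a set of at most $n+4\sqrt{nt}+2td$ coordinates, so Cauchy--Schwarz bounds its norm. The three summands in this count give the three terms of~\eqref{eq:N}. Table~\ref{tab:proofs} compares the argument with earlier ones.

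\begin{table}[t]
\centering\small
\begin{tabular}{p{0.21\linewidth}p{0.47\linewidth}p{0.22\linewidth}}
\toprule
\textbf{Proof} & \textbf{Lower bound on the mean} & \textbf{Sequential step}\\
\midrule
\citet{FFGO}, using \citet{DGKPP} & Poissonization, divisibility of the Poisson law, a case analysis, de-Poissonization & Time-uniform concentration\\
\addlinespace
\citet{CS}, combined with doubling & Reduction to masses at most $1/4$, Zolotarev's identity, modulus and phase estimates for characteristic functions, three cases per symbol, a partition of the alphabet & Union bound\\
\addlinespace
This paper & Derivative of a binomial tail, Chebyshev, Cauchy--Schwarz & Union bound\\
\bottomrule
\end{tabular}
\caption{Ingredients of three proofs of the bound~\eqref{eq:source}. All three also use McDiarmid's inequality.}
\label{tab:proofs}
\end{table}

\paragraph{Discussion of the setting and related work}
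The batch problem was solved for constant $\delta$ by \citet{CDVV} and for all $\delta$ by \citet{DGKPP}. Our statistic is that of the latter paper, rewritten and taken with fixed block sizes, and the use of McDiarmid's inequality is also theirs. The closest work is the simplified analysis of \citet{CS}. They express the mean as the integral of a nonnegative function of the frequency, and keep only the low frequencies. We likewise keep part of a nonnegative sum, but we work with tail probabilities, for which the estimate is immediate. Another route to the batch bound, due to \citet{GHP}, shows that a set learned from Poissonized samples separates the two distributions with high probability.

Our formula for the mean is the classical identity between the energy distance and Cram\'er's $L^2$ distance of distribution functions \citep[see][]{SR}. The unary code is the usual feature map of the histogram intersection kernel \citep{BOV}. We have not seen either one used to prove the bound of Lemma~\ref{lem:gap}.

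The passage from batch to sequential testing is the standard doubling search; see \citet{KK} and \citet{DK} for searches of this kind. For the present problem it is sketched in Remark~6.9 of \citet{FFGO}, who credit a reviewer and C.~Canonne. Their paper also contains lower bounds, results on identity testing, and sharp constants for small alphabets. Those are separate theorems, which we neither use nor reprove.

\section{Preliminaries}

\subsection{Testing closeness}
Write $p_i=\cD_1(i)$, $q_i=\cD_2(i)$ and $d=\TV(\cD_1,\cD_2)=\frac12\sum_i|p_i-q_i|$. Fix $\eps\in[0,1]$ and $\delta\in(0,1)$. The hypotheses are $H_1:d=0$ and $H_2:d>\eps$.

A tester reads pairs $(A_1,B_1),(A_2,B_2),\dots$, where $A_s\sim\cD_1$, $B_s\sim\cD_2$, and all samples are independent. After each pair it may stop and return $1$ or $2$. We denote by $\tau$ the number of pairs it reads. It is \emph{$\delta$-correct} if, under either hypothesis, it returns the wrong answer with probability at most $\delta$. When $\eps=0$, it is not required to stop under $H_1$.

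\subsection{Scaling of the sample size}
Logarithms are natural unless a base is shown. The function $N$ is at least $1$, decreases in $x$ and increases in $L$. Comparing exponents in~\eqref{eq:N} gives
\begin{equation}\label{eq:scale}
2N(x,L)\le N(x/2,L)\le 4N(x,L),\qquad N(x,2L)\le 2N(x,L).
\end{equation}

\section{Testing closeness in the general case}

\subsection{Batch setting}

Consider a block of $t\ge1$ samples in which symbol $i$ occurs $X_i$ times. Its \emph{unary code} is the vector $U$ with coordinates
\[
U_{i,k}=\mathbf{1}\{X_i>k\},\qquad i\in[n],\quad 0\le k<t .
\]
Given $2t$ pairs, cut the samples from each distribution into two blocks of size $t$. Let $U,U'$ be the codes of the blocks from $\cD_1$, and $V,V'$ those of the blocks from $\cD_2$. The statistic is\footnote{If $X,X',Y,Y'$ are the four histograms, then $\|U-U'\|_2^2=\sum_i|X_i-X_i'|$, and similarly for the other pairs. Expanding the squares gives $2Z_t=\sum_i\big(|X_i-Y_i'|+|X_i'-Y_i|-|X_i-X_i'|-|Y_i-Y_i'|\big)$. This is the statistic of \citet{DGKPP} with $Y$ and $Y'$ exchanged. The proof does not use this formula.}
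\[
Z_t=\langle U-V,\ U'-V'\rangle .
\]

\begin{lemma}\label{lem:gap}
If $d=0$, then $\E Z_t=0$. In general,
\[
\E Z_t\ \ge\ \frac{t^2d^2}{n+4\sqrt{nt}+2td}\,.
\]
\end{lemma}

\begin{proof}
The vectors $U-V$ and $U'-V'$ are independent and have the same mean $h$. Hence
\[
\E Z_t=\sum_{i,k}h_{i,k}^2,\qquad\text{where}\quad h_{i,k}=\Prob\big(\Bin(t,p_i)>k\big)-\Prob\big(\Bin(t,q_i)>k\big).
\]
This vanishes if $d=0$. Put $a_i=p_i\wedge q_i$ and $b_i=p_i\vee q_i$, so that $\sum_i(b_i-a_i)=2d$ and $\sum_i b_i\le2$. Integrating the derivative of the binomial tail (Lemma~\ref{lem:deriv}) gives
\begin{equation}\label{eq:integral}
|h_{i,k}|=t\int_{a_i}^{b_i}\Prob\big(\Bin(t-1,u)=k\big)\,du .
\end{equation}
Let $W_i$ be the set of $k\in\{0,\dots,t-1\}$ within distance $\sqrt{2tb_i}$ of the interval $[(t-1)a_i,(t-1)b_i]$. For $u\in[a_i,b_i]$, the mean of $\Bin(t-1,u)$ lies in this interval and its variance is at most $tb_i$. By Chebyshev's inequality, it falls in $W_i$ with probability at least $1/2$. Summing~\eqref{eq:integral}, we get
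\[
\sum_i\sum_{k\in W_i}|h_{i,k}|\ \ge\ \frac t2\sum_i(b_i-a_i)=td .
\]
Since $\sum_i\sqrt{b_i}\le\sqrt{2n}$, the number of terms in this double sum is
\[
\sum_i|W_i|\ \le\ \sum_i\Big(1+2\sqrt{2tb_i}+t(b_i-a_i)\Big)\ \le\ n+4\sqrt{nt}+2td .
\]
Cauchy--Schwarz now gives $(td)^2\le(n+4\sqrt{nt}+2td)\sum_{i,k}h_{i,k}^2$.
\end{proof}

For $0<x\le1$ and $L\ge1$, define $\Test(x,L)$ as follows. It reads $2t$ pairs, where $t=\lceil200N(x,L)\rceil$, and it \emph{fires} if $Z_t>3\sqrt{tL}$. Its cost is at most $402N(x,L)$ pairs.

\begin{proposition}\label{prop:batch}
If $d=0$, then $\Test(x,L)$ fires with probability at most $e^{-L}$. If $d\ge x$, it fires with probability at least $1-e^{-L}$.
\end{proposition}

\begin{proof}
Replacing one of the $4t$ samples flips at most two bits of one code. Both factors of the inner product have entries in $\{-1,0,1\}$, so $Z_t$ changes by at most $2$. By McDiarmid's inequality (Lemma~\ref{lem:mcd}), each of the events
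\[
Z_t-\E Z_t\ge3\sqrt{tL}\qquad\text{and}\qquad Z_t-\E Z_t\le-3\sqrt{tL}
\]
has probability at most $e^{-9L/8}\le e^{-L}$. If $d=0$, then $\E Z_t=0$, so firing implies the first event. If $d\ge x$, then $t\ge200N(d,L)$, and Lemma~\ref{lem:gap} gives
\[
\frac{\sqrt{tL}}{\E Z_t}\ \le\ \frac{n\sqrt L}{t^{3/2}d^2}+\frac{4\sqrt{nL}}{t\,d^2}+\frac{2\sqrt L}{t^{1/2}d}
\ \le\ \frac1{200^{3/2}}+\frac4{200}+\frac2{200^{1/2}}\ <\ \frac16 .
\]
Thus $\E Z_t\ge6\sqrt{tL}$, and not firing implies the second event.
\end{proof}

\subsection{Sequential setting}

Algorithm~\ref{alg:main} tries the distances $\frac12,\frac14,\frac18,\dots$ in successive rounds, each on new samples. If $\eps>0$, a final test at distance $\eps$ serves as a deadline.

\begin{algorithm}[ht]
\caption{Sequential test of $\cD_1=\cD_2$ against $\TV(\cD_1,\cD_2)>\eps$}
\label{alg:main}
\begin{algorithmic}
\STATE Let $m$ be the number of pairs read by $\Test(\eps,\log(4/\delta))$, with $m=\infty$ if $\eps=0$.
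\STATE Let $L_k=\log(16k^2/\delta)$ for $k\ge1$.
\FOR{$k=1,2,\dots$}
  \IF{round $k$ would bring the total number of pairs above $m$}
    \STATE \emph{Final test:} read up to pair $m$, and apply $\Test(\eps,\log(4/\delta))$ to pairs $1,\dots,m$.
    \STATE Return $2$ if it fires, and $1$ otherwise.
  \ENDIF
  \STATE \emph{Round $k$:} apply $\Test(2^{-k},L_k)$ to the next unread pairs. Return $2$ if it fires.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Each test uses a deterministic block of the infinite sample stream, so its outcome is defined whether or not the algorithm reaches it. The rounds use disjoint blocks and are therefore independent. Let $\sigma$ be the position of the last pair of the first round that fires, with $\sigma=\infty$ if none does. Then $\tau=\sigma\wedge m$.

\subsubsection{Correctness}

\begin{proposition}\label{prop:correct}
Algorithm~\ref{alg:main} is $\delta$-correct.
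\end{proposition}

\begin{proof}
Under $H_1$, an error requires some test to fire. By Proposition~\ref{prop:batch} and a union bound, this has probability at most $\delta/4+\sum_{k\ge1}\delta/(16k^2)\le\delta$. Under $H_2$, an error requires that $\eps>0$ and that the final test not fire, which has probability at most $\delta/4$.
\end{proof}

\subsubsection{Complexity}

Set $\ell(d)=\log(4/\delta)+\log\log_2(2/d)$.

\begin{theorem}\label{thm:main}
For all $n$, $\eps$ and $\delta$, the $\delta$-correct Algorithm~\ref{alg:main} satisfies the following.
\begin{enumerate}
\item[(i)] If $\eps>0$, then always $\tau\le402\,N(\eps,\log(4/\delta))$.
\item[(ii)] If $d>0$, then $\E\tau\le10^4\,N(d,\ell(d))$.
\item[(iii)] If $d>\eps$, then with probability at least $1-\delta$ the algorithm returns $2$ after at most $10^4\,N(d,\ell(d))$ pairs.
\end{enumerate}
\end{theorem}

Part (i) under $H_1$ and part (ii) under $H_2$ give~\eqref{eq:source}. Appendix~\ref{app:compare} checks this against the exact expression in \citet{FFGO}.

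\begin{proof}
Part (i) holds because $\tau\le m$.

Round $k$ costs at most $402M_k$ pairs, where $M_k=N(2^{-k},L_k)$. Since $L_k\le L_{k+1}\le L_k+\log4\le2L_k$, the inequalities~\eqref{eq:scale} give
\[
2M_k\le M_{k+1}\le8M_k .
\]
Let $j\ge1$ be the least integer with $2^{-j}\le d$. Then $2^{-j}\ge d/2$, so $j\le\log_2(2/d)$ and $L_j\le2\ell(d)$. By~\eqref{eq:scale} again, $M_j\le8N(d,\ell(d))$.

By Proposition~\ref{prop:batch}, each round $k\ge j$ fails to fire with probability at most $e^{-L_k}\le1/16$. By independence, round $j+r$ is needed with probability at most $16^{-r}$. Therefore
\[
\E\tau\le\E\sigma\le402\Big(\sum_{k<j}M_k+\sum_{r\ge0}16^{-r}8^rM_j\Big)\le402\cdot3M_j\le10^4\,N(d,\ell(d)),
\]
which is (ii).

Finally, let $d>\eps$. Except with probability $\delta/16+\delta/4$, round $j$ fires, and so does the final test if there is one. In that case the answer is $2$, and $\tau\le402\sum_{k\le j}M_k\le804M_j\le10^4N(d,\ell(d))$. This is (iii).
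\end{proof}

Taking $\eps=0$ and $\delta=1/10$ gives the test that needs no prior bound on the distance.

\begin{corollary}\label{cor:zero}
There is a tester that, with probability at least $9/10$, never stops when $\cD_1=\cD_2$. When $d>0$, it declares $\cD_1\ne\cD_2$ after
\[
\mathcal{O}\left(\frac{n^{2/3}(\log\log(16/d))^{1/3}}{d^{4/3}}\ \vee\ \frac{n^{1/2}(\log\log(16/d))^{1/2}}{d^{2}}\ \vee\ \frac{\log\log(16/d)}{d^{2}}\right)
\]
pairs, both in expectation and with probability at least $9/10$. The implied constant is universal.
\end{corollary}

\begin{remark}
The introduction of \citet{FFGO} abbreviates their theorem to $\mathcal{O}(N(\eps\vee d,\log(1/\delta)))$, omitting the iterated logarithm that appears in its statement. Theorem~\ref{thm:main} has this shorter form under $H_1$, and also under $H_2$ when $\log\log(16/d)=\mathcal{O}(\log(1/\delta))$. The iterated logarithm cannot be dropped in general: for $\eps=0$ it is already necessary when testing a coin \citep{Farrell,KK}.
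\end{remark}

\begin{remark}
The algorithm of \citet{FFGO} examines its statistic after every step, and they report that this outperforms doubling by a constant factor in experiments. Their theorem leaves the constants unspecified. We reprove its guarantee with a different stopping rule and make no claim about practical constants.
\end{remark}

\section{Conclusion}

The sequential bound for closeness testing follows from one estimate: the mean difference of the unary codes has $\ell_1$ mass at least $td$ on at most $n+4\sqrt{nt}+2td$ coordinates. The rest is bounded differences and a geometric series. Along the way, Proposition~\ref{prop:batch} gives a short proof of the optimal batch upper bound of \citet{DGKPP}.

\appendix

\section{Technical lemmas}

Both facts below are classical.

\begin{lemma}[Derivative of a binomial tail]\label{lem:deriv}
For integers $0\le k<t$ and $u\in[0,1]$,
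\[
\frac{d}{du}\Prob\big(\Bin(t,u)>k\big)=t\,\Prob\big(\Bin(t-1,u)=k\big).
\]
\end{lemma}

\begin{proof}
Give each of the $t$ coins its own bias. The probability of more than $k$ heads is affine in the bias of any one coin, and the slope is the probability that the other $t-1$ coins show exactly $k$ heads. Set all biases equal to $u$ and apply the chain rule.
\end{proof}

\begin{lemma}[\citealp{McD}]\label{lem:mcd}
Let $F$ be a real function of $r$ independent random variables, and suppose that changing any one of them changes $F$ by at most $c$. Then for every $s>0$, both $\Prob(F-\E F\ge s)$ and $\Prob(F-\E F\le-s)$ are at most $\exp\big(-2s^2/(rc^2)\big)$.
\end{lemma}

\section{Comparison with the original statement}\label{app:compare}

Theorem~6.4 of \citet{FFGO} gives the bound $2N_\eps$ under $H_1$ and $2N_d$ under $H_2$, where
\[
N_\eta=\max\big\{(y_1\Lambda_1)^{1/3},\ (y_2\Lambda_2)^{1/2},\ y_3\Lambda_3\big\},\qquad (y_1,y_2,y_3)=\Big(\frac{n^2}{\eta^4},\ \frac{n}{\eta^4},\ \frac1{\eta^2}\Big),
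\]
\[
\Lambda_r=\frac{128\lambda+512e\log\big(1+\log(128\lambda y_r/C^2)\big)+16c^2}{C^2},\qquad \lambda=\log\frac{\pi^2}{3\delta}.
\]
Here $c$ and $C$ are the unspecified universal constants of their lower bound on the mean of the statistic. That bound remains true when $C$ is decreased, so we may take $C\le10^{-6}$. We have $\log(4/\delta)\le2\lambda$ and $\log_2(2/\eta)\le1+\log y_r$, so $\Lambda_r\ge\ell(\eta)/C^2$ for each $r$. It follows that
\[
N_\eta\ \ge\ C^{-2/3}N(\eta,\ell(\eta))\ \ge\ 10^4\,N(\eta,\ell(\eta)).
\]
Thus Theorem~\ref{thm:main} gives $\tau\le N_\eps$ always, and $\E\tau\le N_d$ under $H_2$.

Their bounds are phrased for the first times $\tau_1$ and $\tau_2$ at which the conditions for answering $1$ and $2$ are met, with sampling imagined to continue past a decision. The same holds here. Under $H_2$, the proof of (ii) bounds $\E\sigma$ itself. Under $H_1$, repeat the final test on successive blocks of $m$ pairs. Each repetition accepts with probability at least $3/4$, so the first acceptance comes after at most $4m/3\le2N_\eps$ pairs on average.

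\end{document}
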